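\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{step}{Step}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}{\epsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The shadow vortex]{The shadow vortex and the first order transition
to the radial vortex in a model of illuminated nematic liquid crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the phase diagram of the two dimensional Ginzburg--Landau energy of
a nematic light valve, for small coherence length $\ve$ and bounded forcing $a$.
There is a single critical value $a_c(\ve)\sim b_c\,\ve|\ln\ve|^2$, with $b_c$
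explicit. Above it the global minimizer is unique and exactly radial. Below it no
minimizer vanishes in the illuminated disc and, if $a$ is at least a power of
$\ve$, each minimizer has exactly one zero in the plane, the \emph{shadow vortex}.
We find its position and its profile. It lies outside the Painlev\'e layer, and its
profile is exponential rather than of the conjectured Painlev\'e type.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Physical motivation}

A laser beam aimed at a nematic cell with a photosensitive wall creates a vortex at
the centre of the beam. When the driving is weakened the vortex disappears from the
illuminated spot, but a texture remains. Barboza et al.\ \cite{B} attributed this
texture to a phase singularity hidden in the dark region, the shadow vortex. Near
the Fr\'eedericksz transition the tilt of the molecules is a map
$u\in H^1(\R^2,\mathbb C)$ with energy \cite{CDKSV,CKS}
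\begin{equation}\label{E}
E(u)=\int_{\R^2}\frac12|\nabla u|^2-\frac{\mu(r)}{2\ve^2}|u|^2+\frac{|u|^4}{4\ve^2}
-\frac a\ve f(r)\,e^{i\theta}\cdot u,\qquad x=re^{i\theta},
\end{equation}
where the dot is the scalar product of $\R^2\simeq\mathbb C$. The Euler--Lagrange
equation is
\begin{equation}\label{EL}
\ve^2\Delta u+\mu u-|u|^2u+\ve af e^{i\theta}=0 .
\end{equation}
For a Gaussian beam
\begin{equation}\label{gauss}
\mu(r)=e^{-r^2}-\bar\chi,\quad \bar\chi\in(0,1),\qquad f(r)=re^{-r^2}.
\end{equation}
The illuminated zone $\{\mu>0\}$ is a disc $B_\rho$.

Clerc, D\'avila, Kowalczyk, Smyrnelis and Vidal-Henriquez \cite{CDKSV} report that
in experiments the vortex passes abruptly from the rim of this disc to its centre at
a threshold value of $a$, and they ask for a rigorous treatment of the shadow
vortex. They study a scalar one dimensional analogue of \eqref{E}. There the
limiting threshold is $a=\sqrt2$, and the second Painlev\'e equation governs a layer
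of width $\ve^{2/3}$ around the zeros of $\mu$. Troy \cite{T} constructed sign
changing solutions of that equation, and Sourdis \cite{So} showed that the shadow
kink has such a profile. Beams with several bumps are treated, again in one
dimension, in \cite{SCDK}.

The closest earlier work on \eqref{E} itself is by Clerc, Kowalczyk and Smyrnelis
\cite{CKS}. They prove that if $a=o(\ve|\ln\ve|)$ is not exponentially small, then
minimizers have at least one zero, and bounded sequences of zeros approach
$\partial B_\rho$. If $a\gg\ve|\ln\ve|^2$, some zero approaches the origin. The
minimizer is radial once $a$ exceeds a constant that depends on $\ve$. These results
leave open the order of magnitude of the threshold, whether there is only one,
whether the vortex jumps, whether symmetry is restored for bounded $a$, and the
number of zeros. In \cite{CKS} it is also conjectured that the profile of the shadow
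vortex comes from a vector valued Painlev\'e equation. We answer these questions here.

Several related problems have shaped our approach. For a slowly rotating
Bose--Einstein condensate, Aftalion, Jerrard and Royo-Letelier \cite{AJR} proved that
the low density region contains no vortex. Here it contains exactly one, which
carries almost no energy. For the unforced Ginzburg--Landau energy in a disc with
boundary value $e^{i\theta}$, the minimizer is radial. This is due to Pacard and
Rivi\`ere \cite{PR} for small $\ve$, and was recently proved for all $\ve$
\cite{CLWY,IN}. In \eqref{E}, by contrast, the weight $\mu$ pushes the vortex away
from the centre, and symmetry holds only when the forcing overcomes this push.
Finally, vortices tied to line defects, which drive the transition, have been
analysed for other energies in \cite{GMM,CMSW}.

\subsection{Statements of the main results}

We use the hypotheses of \cite{CKS}, together with $f'(0)>0$:
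\begin{equation}\label{H1}
\left\{\begin{aligned}
&\mu(|x|)\text{ and }f(|x|)x/|x|\text{ are smooth and bounded on }\R^2,\quad f\in L^1(\R^2),\\
&\mu'<0<f\text{ on }(0,\infty),\quad f'(0)>0,\quad \mu(\rho)=0\text{ for some }\rho>0 .
\end{aligned}\right.
\end{equation}
Except in Theorem \ref{th2} we also assume that
\begin{equation}\label{H2}
\mu^{3/2}f/(\mu')^2\ \text{ is strictly decreasing on }(0,\rho).
\end{equation}
The Gaussian beam satisfies both conditions, since for \eqref{gauss} this quotient
equals $(e^{-r^2}-\bar\chi)^{1/2}(1-\bar\chi e^{r^2})/(4r)$.

We recall three facts from \cite{CKS}. Global minimizers exist, are smooth and tend
to $0$ at infinity; we denote any of them by $v$. For $a=0$ and small $\ve$ they are
the maps $e^{i\alpha}\eta$, where $\eta>0$ is radial. For $a>0$ there is a unique
minimizer among maps of the form $F(r)e^{i\theta}$ with $F$ real. It solves
\eqref{EL} and has $F>0$ on $(0,\infty)$. We call it the radial vortex and denote it
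by $U=Fe^{i\theta}$.

\begin{theorem}[Phase diagram]\label{th1}
Fix $A>0$. For every sufficiently small $\ve$ there is $a_c(\ve)\in(0,A)$ with the
following properties.
\begin{itemize}
\item[(i)] If $0<a<a_c$, no global minimizer vanishes in $\overline{B_\rho}$.
Moreover $|v|/\eta\to1$ as $\ve\to0$, uniformly on $\overline{B_\rho}$ and in $a$
and $v$.
\item[(ii)] If $a_c<a\le A$, the radial vortex $U$ is the only global minimizer.
\item[(iii)] If $a=a_c$, then $U$ is a global minimizer but not the only one. All
the others are as in {\rm(i)}.
\item[(iv)] We have
\[
\lim_{\ve\to0}\frac{a_c(\ve)}{\ve|\ln\ve|^2}=b_c:=
\Bigg(\frac{\pi\mu(0)}{8\int_0^\rho\mu^{3/4}f^{1/2}\,\dd r}\Bigg)^2 .
\]
\end{itemize}
\end{theorem}

In particular, for fixed $a>0$ the minimizer is radial when $\ve$ is small, unlike
in one dimension. The off-centre vortices in the simulations of \cite{CKS} do not
persist as global minimizers when $\ve\to0$.

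The constant $b_c$ has a simple origin. A vortex at distance $r$ from the centre
costs $\pi\mu(r)|\ln\ve|$. It is joined to the centre by a thin wall, across which
the phase turns by $2\pi$. When $a=b\ve|\ln\ve|^2$ the total cost is $|\ln\ve|$ times
\[
W_b(r)=\pi\mu(r)+8\sqrt b\int_0^r\mu^{3/4}f^{1/2}.
\]

\begin{theorem}[Reduced energy]\label{th2}
Assume only \eqref{H1}, and let $a/(\ve|\ln\ve|^2)\to b\in[0,\infty)$. Then
\[
E(v)=E(\eta)-\frac a\ve\int_{\R^2}f\eta+\Big(\min_{[0,\rho]}W_b+o(1)\Big)|\ln\ve| ,
\]
and every limit point of $r_\ve:=\min\big(\{\rho\}\cup\{|x|:v(x)=0\}\big)$ minimizes
$W_b$ on $[0,\rho]$.
\end{theorem}

Under \eqref{H2} the function $W_b'/|\mu'|$ is strictly decreasing for $b>0$, and it
is negative for $b=0$. So $W_b$ is minimal only at endpoints, and $b_c$ is the value
for which $W_b(0)=W_b(\rho)$.

Our last theorem describes the minimizers below the threshold.

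\begin{theorem}[The shadow vortex]\label{th3}
Fix $M>1$. Let $\ve$ be small, let $\ve^M\le a\le a_c(\ve)$, and let $v\ne U$ be a
global minimizer. Then, uniformly in $a$ and $v$:
\begin{itemize}
\item[(i)] $v$ has exactly one zero $p$ in $\R^2$, and $\det\nabla v(p)>0$.
\item[(ii)] $\displaystyle |p|-\rho=(1+o(1))
\Big(\frac{3\ve|\ln a|}{2\sqrt{|\mu'(\rho)|}}\Big)^{2/3}$.
\item[(iii)] The phase lag $\vartheta(\theta)=\theta-\arg v(\rho e^{i\theta})$
satisfies $\vartheta(\theta+2\pi)=\vartheta(\theta)+2\pi$ and
\begin{equation}\label{lag}
\tfrac1\pi\dist(\vartheta,2\pi\Z)-o(1)\le\vartheta'\le|\ln\ve|^C .
\end{equation}
With $m=|\mu(|p|)|$ we have, uniformly for $\theta\in\R$ and bounded $t$,
\[
v\Big(\big(|p|+\tfrac{\ve t}{\sqrt m}\big)e^{i\theta}\Big)
=\frac{\ve af(\rho)}{m}\,e^{i\theta}\Big(1+e^{-t-i\vartheta(\theta)}+o(1)\Big).
\]
\end{itemize}
\end{theorem}

Measured in widths of the Painlev\'e layer, the distance from $p$ to the rim is of
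order $|\ln\ve|^{2/3}$. The Painlev\'e limit of $v$ therefore contains no vortex,
and the conjecture of \cite{CKS} fails for these minimizers. The core is a thin
crescent, of radial width $\ve^{2/3}|\ln\ve|^{-1/3}$ and of length at least
$|\ln\ve|^{-C}$.

We do not treat unbounded $a$, and we do not prove that the shadow vortex is unique
up to rotation. Some error terms decay only logarithmically, so nothing is claimed
for moderate $\ve$.

Theorems \ref{th1} and \ref{th2} are proved in Section \ref{s2}, and Theorem
\ref{th3} in Section \ref{s3}. Two lemmas on limit equations are postponed to
Section \ref{s4}.

\section{Proof of Theorems \ref{th1} and \ref{th2}}\label{s2}

Throughout, $0\le a\le A$ and
\[
L=|\ln\ve|,\quad \lambda=\frac a\ve,\quad \delta=\ve^{2/3},\quad
d=\max(\rho-r,\delta),\quad s=\frac{r-\rho}\delta .
\]
We write $B_t(x)$ for discs, $B_t=B_t(0)$, and $\mu(x)$ for $\mu(|x|)$. Positive
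constants $c,C$ do not depend on $\ve$ and may change from line to line, also in
exponents. We argue along arbitrary sequences $\ve\to0$, with $a$ and $v$ depending
on $\ve$, and pass freely to subsequences. This gives the stated uniformity.

\begin{step}(Uniform bounds and blow-up)\end{step}

By \cite[Section 2]{CKS}, every solution $u$ of \eqref{EL} that tends to $0$ at
infinity satisfies
\begin{equation}\label{bd}
|u|^2\le Cd,\qquad |\nabla u|\le C/\ve .
\end{equation}
We will often use the following consequence of the maximum principle:
\begin{equation}\label{mp}
\Delta|y|\ge k^2|y|-G\ \text{ in }B_t(x)\quad\Longrightarrow\quad
|y(x)|\le Gk^{-2}+Ce^{-kt/2}\sup_{B_t(x)}|y| ,
\end{equation}
where $k>0$ and $G\ge0$ are constants.

Let $\V=\Phi(r)e^{i\theta}$ be the standard vortex, the radial degree one solution of
$\Delta\V+(1-|\V|^2)\V=0$. It is known \cite{HH,BMR} that $\Phi$ is comparable to
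$\min(r,1)$, that $0<\Phi'\le C(1+r)^{-3}$, and that
\[
0<1-\Phi^2\le \frac C{(1+r)^{2}},\qquad
|\nabla^k\V|\le \frac C{(1+r)^{k}}\ \ (k=1,2),\qquad
\int_{\R^2}(1-\Phi^2)^2=2\pi .
\]
An entire solution of this equation that minimizes the energy under compactly
supported perturbations is either a constant of modulus one or $O\V(\cdot-y_0)$ with
$O$ an orthogonal matrix (Shafrir \cite{Sh}, Mironescu \cite{M}, Sandier \cite{Sa}).
As in \cite{CKS}, this classification gives the local behaviour of minimizers.

\begin{lemma}\label{blow}
Let $(\rho-|x_\ve|)/\delta\to\infty$ and $m=\mu(x_\ve)$. Along a subsequence,
$m^{-1/2}v(x_\ve+\ve y/\sqrt m)$ converges in $C^2_{\rm loc}$ to a constant of
modulus one or to some $O\V(y-y_0)$. In the second case $v$ has a zero at distance
$\mathcal O(\ve/\sqrt m)$ from $x_\ve$.
\end{lemma}

\begin{proof}
Since $\ve m^{-3/2}\to0$, the rescaled coefficient $\mu/m$ tends to $1$ and the
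rescaled forcing tends to $0$. Compactness follows from \eqref{bd} and elliptic
estimates, and minimality passes to the limit. A zero of degree $\pm1$ persists under
uniform convergence.
\end{proof}

\begin{step}(The vortex free state)\end{step}

\begin{lemma}\label{eta}
The function $\eta$ is nonincreasing, $\eta^2\le\mu(0)$, and:
\begin{itemize}
\item[(a)] $\eta^2/\mu\to1$ when $s\to-\infty$, and $\eta^2\ge cd$ for $s\le8$.
\item[(b)] $|\eta'|\le C\eta/d$ where $d\ge\ve^{1/2}$.
\item[(c)] $-\eta'/\eta\ge c/\delta$ for $s\ge0$. For $0\le s\le2L$ we have
$-\eta'/\eta\le C\sqrt{1+s}/\delta$, and $-\eta'/\eta\sim\sqrt{|\mu|}/\ve$ when
$s\to\infty$ in this range.
\item[(d)] Every solution $u$ of \eqref{EL} that tends to $0$ at infinity satisfies
$|u|\le\eta+Ca(\eta+\ve^{1/3})$.
\end{itemize}
\end{lemma}

\begin{proof}
The first two assertions follow from rearrangement and the maximum principle.

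(a) By Lemma \ref{blow} with $a=0$, every blow-up of $\eta$ is the constant $1$.
Harnack's inequality extends the resulting lower bound to $s\le8$.

(b) The function $y=\partial_j\eta$ solves
$-\ve^2\Delta y+(3\eta^2-\mu)y=\eta\,\partial_j\mu$. Apply \eqref{mp} in $B_{d/2}(x)$,
using (a) and \eqref{bd}.

(c) For $s\ge0$ we have $\ve^{-2}(\eta^2-\mu)\ge c\delta^{-2}$, and comparison with
decreasing exponentials gives the lower bound. The upper bound follows from Harnack's
inequality and the gradient estimate. When $s\to\infty$, the functions
$\eta(r+\ve t/\sqrt{|\mu(r)|})/\eta(r)$ converge to a positive nonincreasing solution
of $y''=y$ on $\R$, that is, to $e^{-t}$.

(d) Let $u_t=(1+t)\eta+c_1t\ve^{1/3}$. If $c_1$ is small, (a) gives
\[
-\ve^2\Delta u_t+(u_t^2-\mu)u_t\ge 2t\eta^3-c_1t\ve^{1/3}\mu\ge ct\ve .
\]
For $|u|$ the same expression is at most $\ve af$. Hence $u_t$ cannot touch $|u|$
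from above while $t$ decreases from $\infty$ to $Ca$.
\end{proof}

\begin{step}(The renormalized energy and the cost of a zero)\end{step}

For a positive weight $k$ let
\[
e_k(y)=\frac{k^2}2|\nabla y|^2+\frac{k^4}{4\ve^2}(1-|y|^2)^2 .
\]
The equation of $\eta$ gives the splitting of Lassoued and Mironescu \cite{LM}:
\[
E(\eta y)=E(\eta)-\lambda\int f\eta+J(y),\qquad
J(y)=\int_{\R^2}e_\eta(y)+\lambda f\eta\,(1-y\cdot e^{i\theta}).
\]
We set $w=v/\eta$, so that $w$ minimizes $J$. Let
$j(y)=e_\eta(y)+\lambda f\eta(1-y\cdot e^{i\theta})^+$. Lemma \ref{eta} (d) and the
competitor $\min(1,r/\ve)e^{i\theta}$ show that
\begin{equation}\label{up}
\int_{\R^2} j(w)\le J(w)+C\ve L^4\le\pi\mu(0)L+C\qquad\text{if }\lambda\le CL^2 .
\end{equation}
Lower bounds come from the Pohozaev identity, in the spirit of \cite{BBH}.

\begin{lemma}\label{cost}
Let $y=v/k$ and $g=-\dv(k^2\nabla y)+\ve^{-2}k^4(|y|^2-1)y$. Let $v(p)=0$,
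$m=\mu(p)\ge L^{-7}$ and $t_0\ge\ve^{1/2}$. Suppose that in $B_{4t_0}(p)$
\[
k^2/m\to1,\qquad\int e_k(y)\le CL,\qquad
t_0L\sup|\nabla\ln k|+t_0^2L^{1/2}\sup|g/k|=o(m).
\]
Then $\int_{B_{t_0}(p)}e_k(y)\ge(\pi-o(1))\,m\ln(t_0/\ve)$. If $v$ has a second zero
$p'$ with $|p-p'|\le2t_0$, then
$\int_{B_{4t_0}(p)}e_k(y)\ge(2\pi-o(1))\,m\ln(t_0/\ve)$.
\end{lemma}

\begin{proof}
Let $B_t(x_0)\subset B_{4t_0}(p)$. We multiply the equation of $y$ by
$(x-x_0)\cdot\nabla y$ and integrate. The terms containing $\nabla k$ and $g$ are
$o(m)$ by hypothesis, so
\begin{equation}\label{poh}
t\int_{\partial B_t(x_0)}e_k(y)\ge\int_{B_t(x_0)}\frac{(k^2-|v|^2)^2}{2\ve^2}-o(m).
\end{equation}
Let $t_1=L\ve/\sqrt m$. If $x_0$ is a zero and $t\ge t_1$, the right side is at least
$(\pi-o(1))m$ by Lemma \ref{blow}. Integrating against $\dd t/t$ gives the first bound.

For the second, let $l=|p-p'|$. Since $\V$ has a single, nondegenerate zero,
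$l\sqrt m/\ve\to\infty$. Hence for $x_0=p$ and $l+t_1\le t\le4t_0$ the right side of
\eqref{poh} is at least $(2\pi-o(1))m$. If $l>2t_1$, we add the circles of radii
$t_1\le t\le l/2$ around $p$ and around $p'$.
\end{proof}

If $\lambda\le CL^2$, the hypotheses hold with $k=\eta$ and $t_0=L^{-20}$ at every
zero with $\mu(p)\ge L^{-7}$. This follows from \eqref{up} and Lemma \ref{eta}, since
then $g=\lambda\eta fe^{i\theta}$.

\begin{step}(Proof of Theorem \ref{th2})\end{step}

\begin{proof}
\emph{Upper bound.} Fix $b'>b$ and $r_0\in(0,\rho]$; the case $r_0=0$ is \eqref{up}.
Let $\Theta$ be smooth, equal to $0$ near $-\infty$ and to $2\pi$ near $+\infty$. Let
$\kappa$ be smooth and positive on $[0,r_0]$, and put
\[
\gamma(x_1)=\min\big(x_1,\ r_0-x_1,\ \kappa(x_1)/(\sqrt{b'}L)\big).
\]
Set $y=\exp i\big(\theta-\Theta(x_2/\gamma(x_1))\big)$ for $0<x_1<r_0$, and
$y=e^{i\theta}$ elsewhere. Outside the discs of radius $1/L$ around $0$ and $(r_0,0)$,
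this map is continuous and $|\nabla y|\le CL$. Its degrees on the boundaries of the
two discs are $0$ and $1$. So we can redefine it in the discs at costs $\mathcal O(1)$
and $(\pi\mu(r_0)+o(1))L$. As $\int_{r>1/L}\eta^2|\nabla\theta|^2=\mathcal O(\ln L)$,
we obtain
\[
\limsup\frac{J(w)}L\le\pi\mu(r_0)+\sqrt{b'}\int_0^{r_0}
\Big(\frac\mu\kappa\int_\R\frac{\Theta'^2}2+\kappa f\sqrt\mu\int_\R(1-\cos\Theta)\Big)\dd r .
\]
For $\Theta=4\arctan e^t$ both inner integrals equal $4$. Approximating this $\Theta$
and $\kappa=\mu^{1/4}f^{-1/2}$, and letting $b'\downarrow b$, we get
$\limsup J(w)/L\le W_b(r_0)$.

\emph{Lower bound.} Consider a fixed annulus, compactly contained in
$B_\rho\setminus\{0\}$, on which $|w|\to1$ and $w$ has degree different from $1$. Write
$w=|w|e^{i(\theta-\vartheta)}$. Along each circle $\vartheta$ changes by a nonzero
multiple of $2\pi$. The inequality between the arithmetic and geometric means and
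$\int_0^{2\pi}\sqrt{2(1-\cos\vartheta)}\,\dd\vartheta=8$ give
\begin{equation}\label{wall}
\int_{\partial B_r}j(w)\ge8\sqrt\lambda\,\mu^{3/4}f^{1/2}-o(L).
\end{equation}
Let $r_\ve\to r_*$ and $\nu>0$. By Lemma \ref{blow}, \eqref{wall} applies for
$\nu<r<r_*-\nu$, where the degree is $0$. If $r_*<\rho$, Lemma \ref{cost} adds
$(\pi\mu(r_*)-o(1))L$ near a zero of modulus $r_\ve$. Letting $\nu\to0$ and using
\eqref{up}, we find $\liminf J(w)/L\ge W_b(r_*)$. Both assertions follow.
\end{proof}

\begin{step}(Zeros near the rim lie outside the illuminated disc)\end{step}

There are constants $K$ and $t_*>0$ such that, for small $\ve$ and
$K\delta\le t\le t_*$,
\begin{equation}\label{ext}
\int_{\rho-t}^\infty\omega\,\dd r\le\frac34\,t\,\omega(\rho-t)
\qquad\text{for }\omega=\eta^2/r,\quad r\eta^4,\quad rf\eta .
\end{equation}
Indeed, when $t\to0$ and $t/\delta\to\infty$, the left side divided by
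$t\omega(\rho-t)$ tends to $\frac12,\frac13,\frac23$ respectively, by \eqref{bd} and
Lemma \ref{eta} (a), (c).

\begin{lemma}\label{clear}
Suppose that $\lambda\le CL^2$ and $r_\ve\to\rho$. Then
\begin{equation}\label{decay}
\mathcal J(t):=\int_{r>\rho-t}j(w)\le CL\,t^{4/3}\qquad(\delta\le t\le t_*).
\end{equation}
Moreover $|w|\to1$ and $\ve|\nabla w|/\eta\to0$ uniformly on $\overline{B_\rho}$, and
\begin{equation}\label{layer}
\big|1-|w|\big|+\delta|\nabla w|+\delta^2|\nabla^2w|\le\ve^c\qquad\text{for }|s|\le6 .
\end{equation}
\end{lemma}

\begin{proof}
Compare $w$ with the map that equals $w$ in $B_{\rho-t}$ and is independent of $r$
outside. By \eqref{ext} and \eqref{up},
$\mathcal J(t)\le\frac34t\mathcal J'(t)+C\ve L^4$. Thus
$t^{-4/3}(\mathcal J(t)-C\ve L^4)$ is nondecreasing on $[K\delta,t_*]$. This proves
\eqref{decay}, because $\ve L^4\le\delta^{4/3}$.

Suppose that $v(p)=0$ and $t=\rho-|p|\ge L^{-6}$. Lemma \ref{cost} gives
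$ctL\le\mathcal J(2t)\le CLt^{4/3}$, which is impossible since $t\to0$. So at points
with $d\ge2L^{-6}$ all blow-ups are constant, and the two limits hold there.

At a point with $d\le2L^{-6}$ and $s\le6$, rescale the disc of radius
$\ve/(2\sqrt d)\le d/2$ to unit size. By \eqref{bd}, Lemma \ref{eta} (a) and elliptic
estimates, the rescaled $w$ is bounded in $C^3$. Its Ginzburg--Landau energy is at
most $C\mathcal J(2d)/d\le CLd^{1/3}$. This is at most $C/L$, and at most $\ve^c$ if
$|s|\le6$. Interpolation completes the proof.
\end{proof}

\begin{step}\label{st6}(Comparison with the radial vortex)\end{step}

In Steps \ref{st6}--\ref{st8} we assume $cL^2\le\lambda\le A/\ve$ and put
$\ell=\lambda^{-1/3}$. Thus $\ell\ge c\ve^{1/3}$ and $\ell^2L\to0$. In these steps we
may also assume $\mu(0)=1$, after multiplying $u,\mu,\ve,a$ by constants. Let
\[
V_p(x)=\V\Big(\frac{x-p}\ve\Big),\quad\Phi_p=|V_p|,\qquad
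h=\frac F{\Phi_0},\quad\psi=\frac vh,\quad\xi=\psi-V_0=\frac{v-U}h .
\]
The equations of $F$ and $\Phi_0$ give
\begin{equation}\label{q}
q:=-\Delta h+\frac{F^2-\mu}{\ve^2}h
=\frac{\lambda f}{\Phi_0}-\frac{1-\Phi_0^2}{\ve^2}h+\frac{2\Phi_0'}{\Phi_0}h' .
\end{equation}

\begin{lemma}\label{hl}
In $B_{\rho/2}$ we have $c\le h\le C$, $|h-1|\le C(r^2+\ve^2)$ and $|h'|\le Cr$.
\end{lemma}

\begin{proof}
The bound $h\le C$ follows from \eqref{bd}. Consider the first Dirichlet eigenfunction
of $-\partial_r^2-r^{-1}\partial_r+r^{-2}$ on an interval of length $K\ve$ in
$[0,7\rho/8]$, normalized to have maximum $1$. For $K$ large, its multiples up to a
fixed size are subsolutions of the equation of $F$. Sweeping with them gives
$F\ge c\Phi_0$ in $B_{3\rho/4}$.

By \eqref{q}, $y=h-\sqrt\mu$ satisfies in $B_{3\rho/4}$
\begin{align*}
\mathcal My&:=-\Phi_0^{-2}\dv(\Phi_0^2\nabla y)+\ve^{-2}\Phi_0^2h(h+\sqrt\mu)y\\
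&=\frac{\lambda f}{\Phi_0}-\frac{(1-\Phi_0^2)(1-\mu)}{\ve^2}h
+\Phi_0^{-2}\dv(\Phi_0^2\nabla\sqrt\mu)=\mathcal O(1+r/\ve).
\end{align*}
Let $g$ be smooth, with $g(t)=-t^2$ for $t\le1$ and $g(t)=t$ for $t\ge2$. For $K$
large, $\mathcal M[\ve^2(K+g(r/\ve))]\ge c(1+r/\ve)$. To dominate the boundary values
we add a multiple of $\cosh(cr/\ve)/\cosh(3c\rho/4\ve)$, which is a supersolution for
$r\ge\ve$ and is exponentially small in $B_{\rho/2}$. We get $|y|\le C\ve(r+\ve)$ in a
neighbourhood of $\overline{B_{\rho/2}}$. It follows that
$|\dv(\Phi_0^2\nabla y)|\le C\Phi_0^2(1+r/\ve)$. Hence $|y'|\le Cr$, by integration
for $r\le\ve$ and by interpolation for $r\ge\ve$.
\end{proof}

Since $U$ is a critical point,
\[
0\ge E(v)-E(U)=\frac12\int\Big(|\nabla(h\xi)|^2+\frac{F^2-\mu}{\ve^2}|h\xi|^2\Big)
+\int\frac{(|v|^2-F^2)^2}{4\ve^2}.
\]
Take a smooth partition $\iota_1^2+\iota_2^2=1$, with $\iota_1=1$ on $B_{\rho+1}$ and
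$\iota_1=0$ outside $B_{\rho+2}$. On the support of $\iota_2$ we have $-\mu\ge c$. So
the first integral is at least
$\int h^2|\nabla(\iota_1\xi)|^2+(hq-Ch^2)|\iota_1\xi|^2$. For $\rho/2\le r\le\rho+2$,
\eqref{q} and \eqref{bd} give $q-Ch\ge c\lambda-C\ge0$. Using Lemma \ref{hl} in
$B_{\rho/2}$, we find constants $c_0,C_0>0$ such that $\int_{B_{\rho/2}}I\le0$, where
\[
I=\frac{h^2}2|\nabla\xi|^2+\frac{h^4}{4\ve^2}(|\psi|^2-\Phi_0^2)^2
+\Big(2c_0\lambda r-\frac{1-\Phi_0^2}{2\ve^2}-C_0\Big)|\xi|^2 .
\]
We draw two consequences. Put
\begin{gather*}
\mathfrak n=\frac12|\nabla\xi|^2+\frac{(|\psi|^2-\Phi_0^2)^2}{4\ve^2},\\
\mathfrak d=\mathfrak n-\frac{1-\Phi_0^2}{2\ve^2}|\xi|^2
=e_1(\psi)-e_1(V_0)-\dv(\xi\cdot\nabla V_0).
\end{gather*}
First, since $|\xi|\le C$ in $B_{\rho/2}$,
\begin{equation}\label{rough}
\int_{B_{\rho/2}}\mathfrak n+\lambda r|\xi|^2\le CL .
\end{equation}
Second, $I\ge c_0\lambda r|\xi|^2$ for $r\ge K\ell$, with $K$ a large constant. So if
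$0\le\chi\le1$ is supported in $B_{\rho/2}$ and equals $1$ on $B_{K\ell}$, then
\begin{equation}\label{main}
\int\chi\,\mathfrak d+c_0\lambda\int_{B_{\rho/2}}r|\xi|^2
\le C\int\chi\big((r^2+\ve^2)\mathfrak n+|\xi|^2\big).
\end{equation}

We also need a rough form of \eqref{wall}. If a map $y$ has $|y|\ge\frac12$ and degree
different from $1$ on $\partial B_r$, then $e^{-i\theta}y$ winds around the origin.
Therefore
\begin{equation}\label{wind}
\int_{\partial B_r\cap\{y\cdot e^{i\theta}\le0\}}|\nabla(e^{-i\theta}y)|\ge\frac\pi2 .
\end{equation}
Suppose that this applies to $y=\psi$, that $\ell/4\le r\le\rho/2$, and that
$|\nabla\psi|\le G+C/r$ on $\partial B_r$ for some function $G\ge0$. On the set of
integration $|\xi|\ge\frac12$, so $c\le\int_{\partial B_r}G|\xi|+|\xi|^2/r$. Since
$1/r\le C\sqrt{\lambda r}$, we get
\begin{equation}\label{string}
\int_{\partial B_r}G^2+\lambda r|\xi|^2\ge c\sqrt{\lambda r}.
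\end{equation}

\begin{step}(A minimizer with a vortex near the centre is radial)\end{step}

A small displacement $p$ of the vortex gains $\mathcal O(|p|^2L)$ from the weight and
costs $|p|^2/\ell^2$ in the forcing term. To turn this into an exact statement we
divide by a translated vortex, following Mironescu \cite{M}. Compare the coercivity
estimate of \cite{GPS}.

\begin{lemma}\label{rigid}
Let $R\to0$. Suppose that $v$ has exactly one zero $p$ in $B_{4R}$, that its degree is
$+1$, and that $|p|+\ell=o(R)$. Then $v=U$ for small $\ve$.
\end{lemma}

\begin{proof}
Let $z=\psi/V_p$. By Lemma \ref{blow}, $|z|\to1$ uniformly in $B_{3R}\setminus\{p\}$;
near $p$ this uses the $C^1$ convergence. By the assumption on the degree,
$z=|z|e^{i\varphi}$ with $\varphi$ single valued. Let $\chi_p=\chi(|x-p|/R)$, where
$\chi$ is a cut-off equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define
\[
N=\int\chi_p\,e_{\Phi_p}(z),\qquad P=\lambda\int_{B_{3R}}r|\xi|^2,\qquad \tau^2=N+P .
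\]
If $\tau=0$, then $v=U$ in $B_{3R}$, and hence everywhere by unique continuation. We
suppose that $\tau>0$ along a sequence and derive a contradiction.

\smallskip\noindent
\underline{Claim 1}: $|p|^2(L+R^{-2})=o(\tau^2)$.

Let first $|p|\le\ell$, and let $\mathcal C=\{2\ell<r<3\ell\}$. We have
$V_0/V_p=z-\xi/V_p$ and $\int_{\mathcal C}|\xi|^2\le\ell^2P$. By Poincar\'e's
inequality, $V_0/V_p$ is within $C\ell\tau$ of a constant in $L^2(\mathcal C)$. Its
imaginary part is odd under reflection in the line $\R p$ and has norm at least $c|p|$
in $L^2(\mathcal C)$. Thus $|p|\le C\ell\tau$, and the claim follows from
$\ell^2(L+R^{-2})\to0$.

If $|p|\ge\ell$, then $\psi$ has degree $0$ on $\partial B_r$ for $|p|/4<r<|p|/2$. By
\eqref{string} with $G=|\nabla z|$,
\[
\tau^2\ge c\sqrt\lambda\,|p|^{3/2}\ge c\max(1,L|p|^{3/2}).
\]
The claim follows from $|p|=o(R)$ and $R\to0$.

\smallskip\noindent
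\underline{Claim 2}: $\int\chi_p\big((r^2+\ve^2)\mathfrak n+|\xi|^2\big)=o(\tau^2)$.

We have
\begin{equation}\label{transl}
\int_{B_{3R}}|V_p-V_0|^2+(r^2+\ve^2)\Big(|\nabla(V_p-V_0)|^2
+\frac{(\Phi_p^2-\Phi_0^2)^2}{\ve^2}\Big)\le C|p|^2L .
\end{equation}
Where $r+\ve\ge2|p|$, this follows from the mean value theorem. Elsewhere the weight
is at most $4|p|^2$, and each vortex has energy $\mathcal O(L)$.

Let $\ell'=\ell+|p|$. Outside $B_{2\ell'}(p)$ we have $r\ge\ell$ and
$|z-1|\le2|\xi|+2|V_p-V_0|$. In $B_{4\ell'}(p)$ we have $|x-p|\le C\ell'\Phi_p$, and we
apply Hardy's inequality $\int|g|^2\le\int|x-p|^2|\nabla g|^2$ to a cut-off of $z-1$.
Together with Claim 1 this gives
\[
\int_{B_{3R}}|z-1|^2\le C\big(\ell'^2N+\ell^2P+|p|^2L\big)=o(\tau^2).
\]
Now write $\xi=V_p(z-1)+(V_p-V_0)$ and
$|\psi|^2-\Phi_0^2=\Phi_p^2(|z|^2-1)+(\Phi_p^2-\Phi_0^2)$. Since
$(r^2+\ve^2)|\nabla V_p|^2\le C+2|p|^2|\nabla V_p|^2$, the integral in the claim is at
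most $C(R^2N+\int_{B_{3R}}|z-1|^2+|p|^2L)$ by \eqref{transl}.

\smallskip\noindent
\underline{Claim 3}: $\int\chi_p\mathfrak d=N+X+o(\tau^2)$, where
$X=\int\chi_p\Phi_p^2(|z|^2-1)\nabla\theta_p\cdot\nabla\varphi$ and $\theta_p$ is the
polar angle around $p$.

The equation of $V_p$ gives the identity
\[
e_1(\psi)-e_1(V_p)=e_{\Phi_p}(z)+\Phi_p^2|z|^2\nabla\theta_p\cdot\nabla\varphi
+\tfrac12\dv\big((|z|^2-1)\Phi_p\nabla\Phi_p\big).
\]
Also $\int\chi_p\Phi_p^2\nabla\theta_p\cdot\nabla\varphi=0$, by integration over
circles around $p$. Let $k_p=\nabla\chi_p\cdot\nabla\ln\Phi_p$. Integrating by parts
and using $2\xi\cdot V_0=|\psi|^2-\Phi_0^2-|\xi|^2$, we find
\begin{align*}
\int\chi_p\mathfrak d-N-X
={}&\int\chi_p\big(e_1(V_p)-e_1(V_0)\big)+\frac12\int k_p(\Phi_p^2-\Phi_0^2)
-\frac12\int k_0|\xi|^2\\
&+\frac12\int(k_0-k_p)(|\psi|^2-\Phi_0^2)
+\int\xi\cdot\big(\nabla(\chi_p-\chi_0)\cdot\nabla V_0\big).
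\end{align*}
By the symmetry $x\mapsto p-x$, in the first two integrals we may replace $\chi_p$ and
$k_p$ by $\frac12(\chi_p-\chi_0)$ and $\frac12(k_p-k_0)$. Then all five integrands are
supported in $\{R/2<r<3R\}$ and are bounded by $CR^{-2}(|\xi|+|p|/R)^2$. So the right
side is $\mathcal O(|p|^2R^{-2}+(\ell/R)^3P)=o(\tau^2)$.

\smallskip\noindent
\underline{Claim 4}: $X=o(\tau^2)$.

For every $K\ge1$ the Cauchy--Schwarz inequality gives
\[
|X|\le\frac{CN}K+C\sqrt N\Big(\ve^{-2}\int_{B_{K\ve}(p)}(1-|z|^2)^2\Big)^{1/2}.
\]
It suffices to show that the last factor is $o(\tau)$ for fixed $K$. This is clear if
$\tau$ stays away from $0$, so let $\tau\to0$.

Put $z_\ve(y)=e^{-i\alpha}z(p+\ve y)$, with $\alpha$ chosen so that the mean of $z_\ve$
over $\{1<|y|<2\}$ is nonnegative. This mean is then $1+\mathcal O(\tau)$. By the
inequalities of Poincar\'e and Hardy, $\zeta_\ve=(z_\ve-1)/\tau$ is bounded in
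$L^2_{\rm loc}$ and $Y_\ve=\V\zeta_\ve$ is bounded in $H^1_{\rm loc}$. Subtracting the
equations of $v$ and $U$ gives
\begin{multline*}
\ve^2\Delta\psi+(1-|\psi|^2)\psi\\
=-2\ve^2\nabla\ln h\cdot\nabla\xi
+\Big(\frac{\ve^2q}h+1-\Phi_0^2\Big)\xi+(h^2-1)(|\psi|^2-\Phi_0^2)\psi .
\end{multline*}
By \eqref{q} and Lemma \ref{hl}, the right side is bounded by
$C(r+\ve)^2(|\xi|+\ve|\nabla\xi|)$. In the variable $y$ it is $o(\tau)$ in
$L^2_{\rm loc}$. Indeed, if $|p|\ge\ve$ it is $\mathcal O(|p|^2)$ and Claim 1 applies,
while if $|p|\le\ve$ Claim 2 applies.

Since $\V+\tau Y_\ve=e^{-i\alpha}\psi(p+\ve y)$, it follows that $Y_\ve$ is bounded in
$H^2_{\rm loc}$. Hence it converges in $C^{0,1/2}_{\rm loc}$ to a solution
$Y=\V(\sigma+i\beta)$ of the Ginzburg--Landau equation linearized at $\V$. As
$Y_\ve(0)=0$, we get $Y(0)=0$ and $\zeta_\ve\to\sigma+i\beta$ in $L^2_{\rm loc}$. Thus
$(|z_\ve|^2-1)/\tau\to2\sigma$ in $L^2_{\rm loc}$. The bound $N\le\tau^2$ passes to the
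limit, so Lemma \ref{liou} applies and gives $\sigma=0$. This proves Claim 4.

\smallskip
Inserting Claims 2--4 in \eqref{main} gives $N+c_0P\le o(\tau^2)$, a contradiction.
\end{proof}

\begin{step}\label{st8}(Verification of the hypotheses of Lemma \ref{rigid})\end{step}

\begin{lemma}\label{radial}
We have $v=U$ for small $\ve$ in each of the following cases:
{\rm(a)} $\lambda/L^2\to b\in(0,\infty)$ and $r_\ve\to0$;
{\rm(b)} $\lambda/L^2\to\infty$.
\end{lemma}

\begin{proof}
(a) There is a zero $p\to0$, and by Lemma \ref{cost} it uses up the bound \eqref{up},
up to $o(L)$. A second zero in $B_{3\rho/4}$ would cost a further $cL$, by the same
lemma. So would degree $-1$ at $p$, by \eqref{wall} for $\rho/4<r<\rho/2$. Lemma
\ref{rigid} applies with $R=(|p|+\ell)^{1/2}$.

(b) Let $R_0=\ell L^{2/3}$, which tends to $0$, and $R=R_0\min(L,R_0^{-1/2})$. We use
\eqref{main} with the cut-off $\chi(r/6R)$. By \eqref{rough} its right side is $o(L)$,
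and so
\[
\int_{B_{6R}}e_h(\psi)\le\pi\ln(R/\ve)+o(L)=\pi\ln(t_0/\ve)+o(L),\qquad t_0:=\ell L^{-3}.
\]
Lemma \ref{cost} applies at the zeros in $B_{5R}$, with $k=h$ and this $t_0$. Indeed,
\[
g=\lambda hfe^{i\theta}-h\big(q+\ve^{-2}(1-\Phi_0^2)h^3\big)\psi=\mathcal O(\lambda R),
\]
and $t_0^2L^{1/2}\lambda R\le L^{-3}$. As $\ln(t_0/\ve)\ge L/2$, there is at most one
zero in $B_{5R}$.

Let $K$ be a large constant. Suppose that $B_{KR_0}$ contains no zero, or a zero of
degree $-1$. By Lemma \ref{blow}, \eqref{string} then holds with $G=|\nabla\xi|$, for
$r/KR_0\in(\frac14,\frac12)$ or for $r/KR_0\in(2,4)$ respectively. Integration gives a
lower bound $cK^{3/2}L$, which contradicts \eqref{rough}. So Lemma \ref{rigid} applies.
\end{proof}

\begin{step}(Proof of Theorem \ref{th1})\end{step}

\begin{proof}
Fix a small $\nu>0$. We claim that for small $\ve$ and $0<a\le A$ every minimizer
satisfies one of the alternatives
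\begin{equation}\label{dich}
\begin{aligned}
&v=U &&\text{and}\quad\lambda\ge(b_c-\nu)L^2,\\
&\big||w|-1\big|\le\nu\ \text{ on }\overline{B_\rho} &&\text{and}\quad\lambda\le(b_c+\nu)L^2 .
\end{aligned}
\end{equation}
Consider a sequence with $\lambda/L^2\to b\in[0,\infty]$. If $b=\infty$, Lemma
\ref{radial} (b) gives the first alternative. Otherwise, by Theorem \ref{th2} and
\eqref{H2}, either $r_\ve\to0$ and $b\ge b_c$, or $r_\ve\to\rho$ and $b\le b_c$. Lemmas
\ref{radial} (a) and \ref{clear} then prove the claim.

Next we show that the two phases do not interlace. Suppose that $v$ is a nonradial
minimizer for the parameter $a$, and that the radial vortex $U=Fe^{i\theta}$ for some
parameter $a'<a$ is a global minimizer for $a'$. Adding the two minimality inequalities
gives
\begin{equation}\label{cross}
\int f\,(\eta-v\cdot e^{i\theta})\le\int f\,(\eta-F).
\end{equation}
By \eqref{dich}, the bound \eqref{up} applies to both maps. Hence the right side of
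\eqref{cross} is at most $\int f|\eta^2-F^2|^{1/2}\le C\ve^{1/2}L^{1/4}$. Let
$\Sigma=\{\rho/4<r<\rho/2:\ w\cdot e^{i\theta}\le0\}$. Since $w$ has degree $0$ on
these circles, \eqref{wind} and \eqref{up} give
$c\le\int_\Sigma(|\nabla w|+1)\le C(L|\Sigma|)^{1/2}$. By Lemma \ref{eta} (d), the left
side of \eqref{cross} is at least $c|\Sigma|-Ca\ge c/L$. This is a contradiction.

Let $a_c$ be the supremum of those $a\le A$ that admit a nonradial minimizer. Then (i),
(ii) and (iv) follow from \eqref{dich} and the preceding paragraph. For fixed $\ve$,
minimizers are bounded in $H^1$ and compact in $C^1_{\rm loc}$, and by lower
semicontinuity their limits as $a\to a_c$ are minimizers for $a_c$. A limit from the
right is radial, and hence equals $U$. A limit from the left has no zero in
$\overline{B_\rho}$. This proves (iii).
\end{proof}

\section{Proof of Theorem \ref{th3}}\label{s3}
\setcounter{step}{0}

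By \eqref{dich} we have $\lambda\le CL^2$, and Lemma \ref{clear} applies. Let
\[
r_1=\rho+L\delta,\qquad\Omega=B_{r_1},\qquad w_0(\theta)=w(\rho e^{i\theta}).
\]
By Lemma \ref{eta} (c), $\eta\le e^{-cL^{3/2}}$ for $s\ge L/4$. This is smaller than
every power of $\ve$. We will show that every zero in $\Omega$ has positive Jacobian,
that the total degree is one, and that there are no zeros outside $\Omega$.

\begin{step}(Decomposition in the shadow)\end{step}

Let $\LL=-\Delta+\ve^{-2}(|v|^2-\mu)$ and $S=\ve^{-2}(\eta^2-|v|^2)$, so that
$\LL v=\lambda fe^{i\theta}$ and $\LL\eta=-S\eta$. We have
\begin{equation}\label{S}
|S|\le\ve^c\delta^{-2}\qquad\text{for }r\ge\rho .
\end{equation}
For $s\ge L$ this follows from Lemma \ref{eta} (d). For $s\le L$ we use the variable
$x/\delta$. In it, $\delta^2S$ has gradient $\mathcal O(L)$, and by \eqref{decay} its
squared $L^2$ norm on $\{s>-1\}$ is $\mathcal O(L\delta^{1/3})$.

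Thus for $r\ge\rho$ the potential of $\LL$ is at least $c\delta^{-2}$. Since also
$S\le C\delta^{-2}e^{-cs}$, Lemma \ref{eta} (c) gives
\begin{equation}\label{barrier}
\LL(\eta s)=-S\eta s+\delta^{-1}(2|\eta'|-\eta/r)\ge c\delta^{-2}\eta,
\qquad\LL(\eta(1+s))\ge0 .
\end{equation}

\begin{lemma}\label{out}
Let $\mathcal A(x)$ be a bounded nonnegative symmetric matrix, and let $y\in H^1$ solve
$\LL y+\mathcal Ay=0$ in $\{r>\rho\}$, with $y=\eta\,y_0(\theta)$ for $r=\rho$. If
$|y_0''|+|Sy_0|+|\mathcal Ay_0|\le\ve^c\delta^{-2}$, then
$|y-\eta y_0|\le C\ve^c\eta s$.
\end{lemma}

\begin{proof}
We have $(\LL+\mathcal A)(\eta y_0)=\eta(-Sy_0-y_0''/r^2+\mathcal Ay_0)$. By Kato's
inequality, $\LL|y-\eta y_0|\le C\ve^c\delta^{-2}\eta$. Now use \eqref{barrier}.
\end{proof}

For $r\ge\rho$ write $v=v_1+v_2$, with $v_1,v_2\in H^1$, $\LL v_1=0$, and $v_2=0$ on
$\partial B_\rho$. Lemma \ref{out} applies to $v_1$, by \eqref{layer} and \eqref{S}.
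Combined with gradient estimates on discs of radius $\delta/L$, it gives
\begin{equation}\label{v1}
|v_1/\eta-w_0|+\delta|\nabla(v_1/\eta)|\le\ve^c\qquad\text{for }0\le s\le L .
\end{equation}
The maximum principle gives $|v_2|\le C\lambda\delta^2=Ca\ve^{1/3}$, and hence
$|\nabla v_2|\le C\lambda\delta$ for $s\le1$. Furthermore,
\begin{equation}\label{v2}
v_2=\frac{\ve af(\rho)}{|\mu|}\big(e^{i\theta}+o(1)\big),\qquad
|\nabla v_2|=o\big(a/\sqrt{|\mu|}\big)\qquad\text{for }L^{1/3}\le s\le L .
\end{equation}
Indeed, \eqref{mp} on discs of radius $(r-\rho)/2$ gives $|v_2|\le C\ve a/|\mu|$. So at
the scale $\ve/\sqrt{|\mu|}$ the maps $|\mu|v_2/(\ve a)$ converge in $C^1_{\rm loc}$ to
a bounded entire solution of $-\Delta y+y=f(\rho)e^{i\theta_0}$, which is constant.

\begin{step}(The angular derivative)\end{step}

The map $\Psi=\partial_\theta v-iv$ solves
\begin{equation}\label{jac}
\LL\Psi+2\ve^{-2}(v\cdot\Psi)v=0 .
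\end{equation}
It grows at most linearly, so by \eqref{mp} it decays exponentially. By \eqref{bd} and
\eqref{barrier}, $|\Psi|\le C\ve^{-1}\eta(1+s)$ for $r\ge\rho$.

We divide $\Psi$ by a version of $v$ that has no zeros. Let $\hat v=v-\iota(s)v_2$,
where $\iota$ is smooth, $\iota=0$ for $s\le\frac12$ and $\iota=1$ for $s\ge1$. Then
$\LL\hat v$ is $\mathcal O(\lambda)$ and vanishes for $s\ge1$. By Lemma \ref{clear} and
\eqref{v1}, $\hat v=\varrho e^{i\phi}$ in $\Omega$, with
\begin{equation}\label{frame}
\varrho/\eta\to1\ \text{ in }\Omega,\qquad|\nabla\phi|=o(\eta/\ve)\ \text{ in }B_\rho,
\qquad|\nabla\phi|\le\ve^c/\delta\ \text{ in }\Omega\setminus B_\rho .
\end{equation}
Let $\zeta=\Psi/\hat v=\sigma+i\beta$. In $\overline{B_\rho}$ we have
$\beta=-\partial_\theta\vartheta$, where $\vartheta=\theta-\phi$. Multiplying
\eqref{jac} by the conjugate of $\hat v$, we obtain
\begin{equation}\label{sys}
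\begin{gathered}
-\dv(\varrho^2\nabla\sigma)+2\varrho^2\nabla\phi\cdot\nabla\beta
+2\ve^{-2}\varrho^4\sigma=g_1,\qquad
-\dv(\varrho^2\nabla\beta+2\varrho^2\sigma\nabla\phi)=g_2,\\
|g_1|+|g_2|\le C\lambda d^{-1/2}\eta^2|\zeta| .
\end{gathered}
\end{equation}
The right sides collect the terms containing $\LL\hat v$ or $v-\hat v$, and the term
$2\sigma\dv(\varrho^2\nabla\phi)$, for which
$|\dv(\varrho^2\nabla\phi)|\le\varrho|\LL\hat v|$.

For $t\ge\delta$ let $\Omega_t=\Omega\cap\{r>\rho-t\}$ and
\begin{gather*}
\mathcal E_t[\zeta]=\int_{\Omega_t}\eta^2|\nabla\zeta|^2+\frac{2\eta^4\sigma^2}{\ve^2},\\
\mathcal Q_t[\zeta]=\int_{\Omega_t}\varrho^2\big(|\nabla\zeta|^2
+4\sigma\nabla\phi\cdot\nabla\beta\big)+\frac{2\varrho^4\sigma^2}{\ve^2}.
\end{gather*}
The second expression is the quadratic form of the system \eqref{sys}.

\smallskip\noindent
\underline{Claim 1}: $\mathcal E_t[\zeta]\le L^Ct^{5/4}$ for $\delta\le t\le t_*$.

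\begin{proof}[Proof of Claim 1]
Let $\|\cdot\|_r$ be the $L^2(\dd\theta)$ norm on $\partial B_r$. By Lemma \ref{eta},
$\int_0^\rho\eta^{-2}\le CL$, and $\eta^2(r)\int_{\rho-\delta}^r\eta^{-2}\le C\delta$
for $r\ge\rho$. Integration along rays therefore gives, for an arbitrary function
$\zeta=\sigma+i\beta$,
\begin{align}
\eta^2\|\sigma\|_r^2&\le C\delta\,\mathcal E_\delta[\zeta]
&&(\rho\le r\le r_1),\label{P1}\\
\eta^2\|\zeta\|_r^2&\le CL\,d\int_\Omega\eta^2(|\nabla\zeta|^2+|\zeta|^2)
&&(\rho/2\le r\le r_1).\label{P2}
\end{align}
By \eqref{frame} and \eqref{P1},
$\int_{\Omega_t}\eta^2|\nabla\phi|^2\sigma^2=o(\mathcal E_t[\zeta])$. So
$\mathcal Q_t=(1+o(1))\mathcal E_t$ as quadratic forms.

Return to $\zeta=\Psi/\hat v$. On $\partial\Omega$, both $\zeta$ and $\nabla\zeta$ are
bounded by a power of $1/\ve$, so boundary terms there are smaller than every power of
$\ve$. By \eqref{up}, $\int_\Omega\eta^2|\zeta|^2\le CL$. Test \eqref{sys} with $\zeta$,
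and use the Cauchy--Schwarz inequality and \eqref{P2}:
\[
\mathcal E_\rho[\zeta]\le1+C\lambda L^{1/2}\Big(\int_\Omega\frac{\eta^2|\zeta|^2}d\Big)^{1/2}
\le1+C\lambda L\big(\mathcal E_\rho[\zeta]+L\big)^{1/2}.
\]
Hence $\mathcal E_\rho[\zeta]\le L^C$, and $\eta^2\|\zeta\|_r^2\le L^Cd$ by \eqref{P2}.

Now let $K\delta\le t\le t_*$ and $\tilde\zeta(r,\theta)=\zeta(\rho-t,\theta)$. Test
\eqref{sys} with $\zeta-\tilde\zeta$ on $\Omega_t$. Since $\mathcal Q_t\ge0$, we get
\[
\mathcal Q_t[\zeta]\le\mathcal Q_t[\tilde\zeta]+L^C\int_{\rho-t}^{r_1}d^{1/2}\,\dd r
\le\mathcal Q_t[\tilde\zeta]+L^Ct^{3/2}.
\]
By \eqref{ext}, $\mathcal E_t[\tilde\zeta]\le\frac34t\,\partial_t\mathcal E_t[\zeta]$.
Thus $\mathcal E_t[\zeta]\le\frac45t\,\partial_t\mathcal E_t[\zeta]+L^Ct^{3/2}$, that is,
$\partial_t(t^{-5/4}\mathcal E_t[\zeta])\ge-L^Ct^{-3/4}$. Integration from $t$ to $t_*$
proves the claim.
\end{proof}

Let $\zeta_0(\theta)=\zeta(\rho e^{i\theta})$. Given $\theta_0$, let
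$Z_t=\{t\le\rho-r\le4t,\ |\theta-\theta_0|\le t\}$.

\smallskip\noindent
\underline{Claim 2}: We have $|\zeta_0|\le L^C$, $|\operatorname{Re}\zeta_0|\le\ve^c$, and
\begin{gather}
\frac1{|Z_t|}\int_{Z_t}|\zeta-\zeta_0(\theta_0)|^2+|w-w_0(\theta_0)|^2
\le L^Ct^{1/4}+\ve^c\qquad(\delta\le t\le t_*/4),\label{mean}\\
|\Psi/\eta-w_0\zeta_0|\le\ve^c\qquad(0\le s\le L).\label{Psi}
\end{gather}

\begin{proof}[Proof of Claim 2]
Claim 1 and \eqref{decay} give $\int_{Z_t}|\nabla\zeta|^2+|\nabla w|^2\le L^Ct^{1/4}$.
We apply Poincar\'e's inequality along the overlapping boxes
$Z_\delta,Z_{2\delta},Z_{4\delta},\dots$ It shows that the means of $\zeta$, and of $w$,
over $Z_\delta$ and over $Z_t$ differ by at most $L^Ct^{1/8}$. Taking $t=t_*/4$, we see
that all these means are bounded by $L^C$.

Consider the box $\{|s|\le4,\ |\theta-\theta_0|\le4\delta\}\supset Z_\delta$. By Claim 1,
$\zeta$ is within $\ve^c$ of an imaginary constant in mean square on this box. By
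\eqref{layer}, $\Psi/\eta=\zeta\hat v/\eta$ is likewise within $\ve^c$ of a constant. By
\eqref{jac}, in the variable $x/\delta$ the $C^3$ norm of $\Psi/\eta$ on a smaller box is
at most $L^C$. By interpolation, $\Psi/\eta$ is within $\ve^c$ of that constant in $C^2$.
This proves \eqref{mean}, the bounds on $\zeta_0$, and
$|(w_0\zeta_0)''|\le\ve^c\delta^{-2}$.

Finally, Step 1 and $|\operatorname{Re}\zeta_0|\le\ve^c$ give
$|v\cdot(w_0\zeta_0)|\le\ve^{1/3+c}$ for $r\ge\rho$. So Lemma \ref{out} applies to $\Psi$
with $\mathcal A=2\ve^{-2}v\otimes v$, and yields \eqref{Psi}.
\end{proof}

\begin{step}(Proof of \eqref{lag})\end{step}

The upper bound is contained in Claim 2. For the lower bound, let $D=B_{\rho-\ve^{1/3}}$
and
\begin{equation}\label{J0}
J_0(\phi)=\int_D\frac{\eta^2}2|\nabla\phi|^2+\lambda f\eta\big(1-\cos(\theta-\phi)\big).
\end{equation}
We show that the phase $\phi$ of $v$ almost minimizes $J_0$.

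Let $\phi_*$ minimize $J_0$, and let $\kappa=(\rho+\ve^{1/3})/(\rho-\ve^{1/3})$. Take as
a competitor $e^{i\phi_*(x/\kappa)}$, multiplied by a cut-off that passes from $1$ to $0$
on $\frac12\ve^{1/3}\le r-\rho\le\ve^{1/3}$. There $\eta$ is exponentially small. Since
$\eta$ is nonincreasing, we get $J(w)\le\min J_0+L^C\ve^{1/3}$.

In the other direction, $\dv(|v|^2\nabla\phi)=-\lambda f|v|\sin\vartheta$. On discs of
radius $c\ve^{1/3}$ centred in $D$, with $c$ small, the ratio of $|v|^2$ to its value at
the centre is close to $1$. The interior $W^{1,4}$ estimate on these discs, together with
\eqref{up}, gives $\|\nabla\phi\|_{L^4(D)}^2\le L^C\ve^{-2/3}$. Also
$\|\eta^2-|v|^2\|_{L^2}\le C\ve L^{1/2}$. Therefore
\begin{align*}
J_0(\phi)&\le\int_Dj(w)+\int_D\Big(\big|\eta^2-|v|^2\big|\,|\nabla\phi|^2
+\lambda f\big|\eta-|v|\big|\Big)\\
&\le J(w)+L^C\ve^{1/3}\le\min J_0+L^C\ve^{1/3}.
\end{align*}

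Take $t=\ve^{1/10}$. By Lemma \ref{sg}, the mean square of
$(\frac1\pi\dist(\vartheta,2\pi\Z)-\partial_\theta\vartheta)^+$ over $Z_t$ is at most
$L^C\ve^{1/3}t^{-3}$, which tends to $0$. By \eqref{mean}, there is a point of $Z_t$ at
which this quantity, $|\zeta-\zeta_0(\theta_0)|$ and $|w-w_0(\theta_0)|$ are all $o(1)$.
This proves \eqref{lag} at $\theta_0$.

\begin{step}(The zeros in $\Omega$)\end{step}

There are no zeros in $\overline{B_\rho}$. For $0\le s\le L^{1/3}$, Lemma \ref{eta} (c)
gives $\eta\ge c\ve^{1/3}e^{-C\sqrt L}\gg|v_2|$, so there are none there either. For
$L^{1/3}\le s\le L$, \eqref{v1} and \eqref{v2} give
\begin{equation}\label{prof}
v=\frac{\ve af(\rho)}{|\mu|}e^{i\theta}
\Big(1+o(1)+T(r)\big(e^{-i\vartheta(\theta)}+o(1)\big)\Big),
\qquad T=\frac{\eta|\mu|}{\ve af(\rho)} ,
\end{equation}
where $\vartheta(\theta)$ is the lag at $r=\rho$. By Lemma \ref{eta} (c),
\begin{equation}\label{T}
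\frac{T'}T=-(1+o(1))\frac{\sqrt{|\mu|}}\ve,\qquad
\ln T=|\ln a|-\Big(\frac23+o(1)\Big)\sqrt{|\mu'(\rho)|}\,s^{3/2}.
\end{equation}
Since $|\ln a|\le ML$, we have $T(r_1)\to0$. So $v$ has degree $1$ on $\partial\Omega$.

At any zero $re^{i\theta}\in\Omega$, \eqref{prof} forces $T\to1$ and
$e^{-i\vartheta}\to-1$. Thus $w_0=-e^{i\theta}+o(1)$, and $\vartheta'\ge1-o(1)$ by
\eqref{lag}. Also $|\eta'|\sim af(\rho)/\sqrt{|\mu|}$. From \eqref{v1}, \eqref{v2} and
\eqref{Psi} we obtain at this zero
\[
\partial_rv=|\eta'|\big(e^{i\theta}+o(1)\big),\qquad
\partial_\theta v=\Psi=\eta\,\vartheta'\big(ie^{i\theta}+o(1)\big).
\]
So every zero in $\Omega$ has positive Jacobian, and therefore there is exactly one.
Statements (ii) and (iii) follow from \eqref{prof} and \eqref{T}.

\begin{step}(No zeros outside $\Omega$)\end{step}

By Lemma \ref{eta} (d) and $a\ge\ve^M$, both $|v|$ and $F$ are $\mathcal O(a\ve^{1/3})$
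for $s\ge L/4$. So at $r=r_1$ the proof of \eqref{v2} applies to $v$ and to $U$. It gives
$|v-U|=o(F)$ on $\partial\Omega$.

Let $\LL_0=-\Delta+|\mu|/\ve^2$, and let $\Gamma$ be the decaying radial solution of
$\LL_0\Gamma=0$ outside $\Omega$ with $\Gamma(r_1)=1$. The map $u\mapsto|u|^2u$ is
monotone, so $\LL_0|v-U|\le0$. Hence $|v-U|\le o(1)F(r_1)\Gamma$.

On the other hand, $(\LL_0+\omega)F=\lambda f\ge0$, with $\omega=r^{-2}+F^2/\ve^2$.
Multiplying by $F$ and integrating gives $\int_{r>r_1}F^2\le Ca^2\ve^{2/3}$, so that
$\int_{r_1}^\infty\omega\,\dd r\le C$. Define
\[
g(r)=\int_{r_1}^r\frac1{t\Gamma^2(t)}\int_t^\infty t'\,\Gamma^2(t')\,\omega(t')\,\dd t'\,\dd t .
\]
As in Lemma \ref{eta} (c), $r\Gamma^2$ decays at an exponential rate of at least
$c/\delta$. By Fubini's theorem $g\le C\delta\le\frac12$. Since
$(\LL_0+\omega)[\Gamma(1-g)]=-\omega\Gamma g\le0$, we conclude that
$F\ge\frac12F(r_1)\Gamma$. Thus $|v-U|<F=|U|$ outside $\Omega$, and $v$ does not vanish
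there. This completes the proof of Theorem \ref{th3}.\qed

\section{Some lemmas for the limit equations}\label{s4}

The first lemma is a form of the nondegeneracy of the standard vortex; compare
\cite{DFK}. We prove it in the class that we need, by linearizing the Pohozaev argument
of \cite{M}.

\begin{lemma}\label{liou}
Let $Y=\V(\sigma+i\beta)$ be a smooth solution of
$\Delta Y+(1-\Phi^2)Y=2(\V\cdot Y)\V$ in $\R^2$. Suppose that $Y(0)=0$ and
$\int\Phi^2(|\nabla\sigma|^2+|\nabla\beta|^2)+\Phi^4\sigma^2<\infty$. Then $\sigma=0$.
\end{lemma}

\begin{proof}
Let $\omega=Y/\Phi$, $t=\ln r$ and $n=r\Phi'/\Phi>0$. Then $\sigma=\omega\cdot e^{i\theta}$
and
\[
\omega_{tt}+2n\omega_t+\omega_{\theta\theta}+\omega=2r^2\Phi^2\sigma e^{i\theta}.
\]
Consequently
\[
H(t)=\int_0^{2\pi}\big(|\omega_t|^2-|\omega_\theta|^2+|\omega|^2
-2r^2\Phi^2\sigma^2\big)\dd\theta
\]
satisfies $H'=-\int_0^{2\pi}\big(4n|\omega_t|^2+2(r^2\Phi^2)_t\,\sigma^2\big)\dd\theta\le0$.
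As $t\to-\infty$, $\omega$ converges in $C^1$ to a combination of $e^{\pm i\theta}$,
because $Y(0)=0$. So $H(-\infty)=0$. Moreover
\[
\int_0^{2\pi}\big(|\omega_\theta|^2-|\omega|^2\big)\dd\theta
=\int_0^{2\pi}\big(\sigma_\theta^2+\beta_\theta^2+4\sigma\beta_\theta\big)\dd\theta ,
\]
so $H$ is integrable near $t=+\infty$. Hence $H\equiv0$, and $\sigma=0$.
\end{proof}

The second lemma concerns the sine-Gordon energy \eqref{J0}. Its proof combines the
ordering of scalar minimizers, as in Moser's theory \cite{Mo}, with the classical field of
extremals of Weierstrass. The inequality contains no constant that depends on $\ve$ or
$\lambda$, which is why it can be used in Section \ref{s3}.

\begin{lemma}\label{sg}
For every $\phi\in C^1(\overline D)$, with $\vartheta=\theta-\phi$,
\[
\int_D\frac{\eta^2}{2r^2}\Big[\Big(\frac1\pi\dist(\vartheta,2\pi\Z)
-\partial_\theta\vartheta\Big)^+\Big]^2\le J_0(\phi)-\min J_0 .
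\]
\end{lemma}

\begin{proof}
Minimizers exist, since $J_0$ is invariant under adding $2\pi$ to $\phi$. They are smooth
on $\overline D$ and solve
\begin{equation}\label{sge}
-\dv(\eta^2\nabla\phi_*)=\lambda f\eta\sin(\theta-\phi_*)\ \text{ in }D,\qquad
\partial_r\phi_*=0\ \text{ on }\partial D .
\end{equation}
The maximum and the minimum of two minimizers are again minimizers. By the strong maximum
principle, any two minimizers are therefore ordered. In particular a minimizer is
determined by its mean.

If $\phi_*$ is a minimizer, so is
$\phi_\alpha(r,\theta)=\phi_*(r,\theta-\alpha)+\alpha$, and its mean is larger by
$\alpha$. We choose $\phi_*$ with mean zero. It is odd in $\theta$, because
$-\phi_*(r,-\theta)$ is also a minimizer with mean zero. Let $\vartheta_*=\theta-\phi_*$.
Since $\phi_\alpha$ increases with $\alpha$, we have
$\gamma_1:=\partial_\theta\vartheta_*\ge0$. Put $\gamma_2=\partial_\theta\gamma_1$ and
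$\mathcal T=-\dv(\eta^2\nabla\,\cdot)+\lambda f\eta\cos\vartheta_*$. Differentiating
\eqref{sge} gives
\[
\mathcal T\gamma_1=0,\qquad\mathcal T\gamma_2=\lambda f\eta\,\gamma_1^2\sin\vartheta_*,
\]
with Neumann conditions on $\partial D$. As $\gamma_1$ has mean $1$, the strong maximum
principle and Hopf's lemma give $\gamma_1>0$ on $\overline D$.

On the upper half disc, $\vartheta_*$ increases from $0$ to $\pi$ along each half circle.
So there $-\dv(\eta^2\gamma_1^2\nabla(\gamma_2/\gamma_1))\ge0$, while $\gamma_2=0$ on the
diameter. Hence $\gamma_2\ge0$. Thus $\vartheta_*$ is convex in $\theta\in[0,\pi]$, and
$\partial_\theta\vartheta_*\ge\vartheta_*/\theta\ge\vartheta_*/\pi$. By symmetry,
\begin{equation}\label{conv}
\partial_\theta\vartheta_*\ge\tfrac1\pi\dist(\vartheta_*,2\pi\Z)\qquad\text{in }D\setminus\{0\} .
\end{equation}

The graphs of the functions $\phi_\alpha$ foliate $\overline D\times\R$ smoothly. Define
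$\mathbf p(x,t)=\nabla\phi_\alpha(x)$, where $\alpha$ is determined by $\phi_\alpha(x)=t$.
By \eqref{sge}, the vector field
\[
\Big(\eta^2\mathbf p,\ \ \tfrac12\eta^2|\mathbf p|^2-\lambda f\eta(1-\cos(\theta-t))\Big)
\]
is divergence free and tangent to $\partial D\times\R$. Its fluxes through the graphs of
$\phi$ and $\phi_*$ are therefore equal, which means that
\[
J_0(\phi)-J_0(\phi_*)=\frac12\int_D\eta^2|\nabla\phi-\mathbf p(x,\phi)|^2 .
\]
To conclude, keep only the angular component on the right, and apply \eqref{conv} to the
leaf through $(x,\phi(x))$.
\end{proof}

\end{document}
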